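\documentclass[prd,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\begin{document}

\title{Maximal energy concentration in multi-soliton collisions on all length scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The peak energy density in a collision of $N$ slow sine-Gordon kinks grows as $N^2$. We determine how much energy the resulting spot can hold. For any number of kinks, antikinks and breathers with any velocities, we find the exact maximum of the energy in a triangular window of any half-width $\ell$. One synchronized collision attains all these maxima at once, and it is unique up to sign. The $N^2$ law is the limit $\ell\to0$. For slow kinks the maximum is given by two Laguerre determinants. When $1/N\ll\ell\le1$ it falls short of the total energy $8N$ by $(32\ln2/\pi)\sqrt{N/\ell}$, to leading order. For an interval with sharp edges we prove that the least energy left outside is also of order $\sqrt{N/\ell}$, and we fix its coefficient within a factor $\sqrt2$.
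\end{abstract}
\maketitle

\section{Introduction}

The sine-Gordon equation (SGE)
\begin{equation}\label{SGE}
\phi_{tt}-\phi_{xx}+\sin\phi=0
\end{equation}
is the standard integrable model of dislocations, Josephson fluxons and magnetic domain walls \cite{Book,BK}. A slow kink carries the energy $8$ in a core of unit width. When several kinks and antikinks meet, their energy can be squeezed into a much narrower region.

Saadatmand, Dmitriev and Kevrekidis \cite{SDK} asked how high the energy density can rise when $N$ slow kinks meet. From exact solutions for $N\le3$ and simulations for $N\le7$ they inferred the law
\begin{equation}\label{law}
e_{\max}=2N^2\quad(N\text{ even}),\qquad e_{\max}=2(N^2+1)\quad(N\text{ odd}).
\end{equation}
Later simulations treated the elastic strain \cite{Strain} and several non-integrable models \cite{Nonint}. Sharp pointwise bounds are known for related quantities. These include the amplitude of modified Korteweg--de Vries multi-solitons \cite{SP} and of finite-gap solutions of the nonlinear Schr\"odinger (NLS) equation \cite{BT}. Recently Wright \cite{Wright} obtained such a bound for the light-cone derivative of finite-gap solutions of the SGE.

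Less is known about the size of the spot. In a numerical optimization of NLS pulses, Span \emph{et al.} \cite{Span} found the shortest duration for symmetric multi-solitons. Slunyaev and Tarasova \cite{ST} estimated the size of focused soliton trains. Particular NLS solutions of large order converge to a Painlev\'e-III profile \cite{BLM,BB}, which has a representation by Bessel-kernel determinants \cite{BM}. These works do not give the largest energy that a finite region can receive from a given set of solitons. That is the quantity that matters for the creation of a defect.

Here we solve this problem for the windowed energy
\begin{equation}\label{window}
\mathcal E_\ell=\int_{-\infty}^{\infty}\Big(1-\frac{|x-x_0|}{\ell}\Big)_+e(x,t_0)\,dx ,
\end{equation}
where $e$ is the energy density and $(y)_+=\max(y,0)$. The main result, Theorem~\ref{T1}, gives the maximum of $\mathcal E_\ell$ over all $N$-soliton solutions with a prescribed spectrum, for every $\ell>0$, and identifies the maximizer. It is a nonlinear counterpart of the majorant principle of Fourier analysis \cite{Mont}, by which aligned phases maximize a weighted $L^2$ norm when the weight has a nonnegative Fourier transform.

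Section~\ref{Sec:II} describes the solutions. Section~\ref{Sec:III} proves the general bound and then treats slow kinks, large $N$ and windows with sharp edges. The results are collected in Sec.~\ref{Sec:IV}.

\section{Preliminary remarks}\label{Sec:II}

Put $\xi=(x+t)/2$ and $\eta=(x-t)/2$. Then Eq.~(\ref{SGE}) reads $\phi_{\xi\eta}=\sin\phi$, and
\begin{equation}\label{e}
e=\tfrac12\phi_t^2+\tfrac12\phi_x^2+1-\cos\phi=\tfrac14(\phi_\xi^2+\phi_\eta^2)+1-\cos\phi,\qquad E=\int e\,dx .
\end{equation}

The \emph{spectrum} of an $N$-soliton solution is a list $a_1,\dots,a_N$ with $\re a_j>0$ that is closed under complex conjugation. A real $a_j$ gives a kink or antikink with velocity $(1-a_j^2)/(1+a_j^2)$. A conjugate pair gives a breather, which counts as two solitons. Repeated values are allowed; the separatrix solutions used in Ref.~\cite{SDK} have all $a_j=1$. We use the known matrix form of these solutions \cite{Poppe,Sakh,ADM} and verify the identities we need in a convenient normalization.

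Choose a real $N\times N$ matrix $\Lambda$ with eigenvalues $a_j$ and a real row vector $u$ such that
\begin{equation}\label{norm}
\Lambda+\Lambda^\top=u^\top u .
\end{equation}
To construct them, take the companion matrix $\Lambda_0$ and a cyclic row $u_0$. The equation $\Lambda_0^\top X+X\Lambda_0=u_0^\top u_0$ has a unique solution, which is positive definite. Set $\Lambda=X^{1/2}\Lambda_0X^{-1/2}$ and $u=u_0X^{-1/2}$. This pair depends continuously on the spectrum.

In any pair obeying Eq.~(\ref{norm}) the rows $u\Lambda^k$ span the whole space. Otherwise $\Lambda$ would have an eigenvector $v$ with $uv=0$, and its eigenvalue would have zero real part. Two such pairs with the same spectrum are therefore related by $\Lambda'=C\Lambda C^{-1}$, $u'=uC^{-1}$. The matrix $C^\top C$ solves $\Lambda^\top X+X\Lambda=u^\top u$, so $C^\top C=1$. Applying this to the pair $(\Lambda^\top,u)$, we obtain an orthogonal $C$ with
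\begin{equation}\label{C}
C\Lambda=\Lambda^\top C .
\end{equation}

Let $g$ be any invertible real polynomial in $\Lambda$. Its $N$ parameters fix the positions, phases and charges of the solitons. With $\Theta=(\xi\Lambda+\eta\Lambda^{-1})/2$, define
\begin{equation}
U=\begin{pmatrix}ue^{\Theta}\\ uge^{-\Theta}\end{pmatrix},\qquad
G=e^{\Theta^\top}(1+\Gamma^\top\Gamma)e^{\Theta},\qquad \Gamma=ge^{-2\Theta}.
\end{equation}
For $\sigma=\mathrm{diag}(1,-1)$ we have $2U_\xi=\sigma U\Lambda$ and $2U_\eta=\sigma U\Lambda^{-1}$. Equation~(\ref{norm}) gives
\begin{equation}\label{G}
\Lambda^\top G+G\Lambda=U^\top U,\qquad 2G_\xi=U^\top\sigma U,\qquad 2G_\eta=\Lambda^{-\top}U^\top\sigma U\Lambda^{-1}.
\end{equation}
With $R=(\lambda+\Lambda)^{-1}$, introduce the $2\times2$ matrices
\[
W(\lambda)=1-URG^{-1}U^\top,\qquad H=UG^{-1}U^\top,\qquad Z=W(0).
\]
The first identity in Eq.~(\ref{G}) implies
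\begin{equation}\label{inner}
1-WW^\dagger=2(\re\lambda)\,URG^{-1}R^\dagger U^\top,\qquad
\det W=b(\lambda):=\prod_j\frac{\lambda-a_j}{\lambda+a_j}.
\end{equation}
So $W$ is a contraction for $\re\lambda>0$ and is unitary for $\re\lambda=0$. In particular $Z$ is orthogonal with determinant $(-1)^N$. The field $\phi$ is defined by
\begin{equation}
Z=\sigma^Ne^{J\phi/2},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}

The same identity yields
\begin{align*}
U\Lambda RG^{-1}U^\top&=H-\lambda(1-W),\\
URG^{-1}\Lambda^\top U^\top&=\lambda(1-W)-WH,\\
U\Lambda^{-1}RG^{-1}U^\top&=(W-Z)/\lambda=-URG^{-1}\Lambda^{-\top}U^\top Z .
\end{align*}
Differentiating $W$ and inserting these relations gives the Lax equations
\begin{equation}\label{Lax}
2W_\xi=\lambda[W,\sigma]+W[H,\sigma],\qquad 2W_\eta=(WZ^\top\sigma Z-\sigma W)/\lambda .
\end{equation}
Note that $[H,\sigma]=2H_{12}J$ and $Z^\top\sigma Z=\sigma e^{J\phi}$. At $\lambda=0$ the first equation gives $\phi_\xi=2H_{12}$. At large $\lambda$ we have $W=1-H/\lambda+\dots$, and the terms of order $1/\lambda$ give
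\[
\tr\sigma H_\xi=2H_{12}^2,\qquad 2H_\eta=\sigma-\sigma e^{J\phi}.
\]
The off-diagonal entry of the last relation is the SGE. For $\tau=\det G$, Eq.~(\ref{G}) gives $2\partial_\xi\ln\tau=\tr\sigma H$. Hence
\[
4\partial_\xi^2\ln\tau=\phi_\xi^2,\qquad 2\partial_\xi\partial_\eta\ln\tau=1-\cos\phi .
\]

The \emph{dual} data $(\Lambda^{-1},u\Lambda^{-1},g)$ also obey Eq.~(\ref{norm}). With $\xi$ and $\eta$ interchanged they give the same $G$. They replace $Z$ by $Z^\top$, and hence $\phi$ by $(-1)^{N+1}\phi$. They replace $H$ by $\tilde H=U\Lambda^{-1}G^{-1}\Lambda^{-\top}U^\top$. Therefore $4\partial_\eta^2\ln\tau=\phi_\eta^2$, and Eq.~(\ref{e}) becomes
\begin{equation}\label{tau}
e=4\partial_x^2\ln\tau=4\partial_x^2\ln\det(1+\Gamma^\top\Gamma).
\end{equation}

Set
\[
M=\tfrac12(\Lambda+\Lambda^{-1}),\qquad A=\sum_ja_j,\qquad \tilde A=\sum_ja_j^{-1}.
\]
Then $\Gamma(x,t)=\Gamma(0,t)e^{-xM}$, and the eigenvalues of $M$ have positive real parts. It follows that $\partial_x\ln\tau\to\pm\tr M$ as $x\to\pm\infty$, so
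\[
E=8\tr M=4(A+\tilde A).
\]
We also have $4\partial_x\ln\tau=\tr\sigma(H+\tilde H)$, $\tr H=2A$ and $\tr\tilde H=2\tilde A$. The energies on the two sides of a point $x$ are thus
\begin{equation}\label{sides}
\int_{-\infty}^xe\,dx'=2(H_{11}+\tilde H_{11}),\qquad \int_x^\infty e\,dx'=2(H_{22}+\tilde H_{22}).
\end{equation}

We call a collision \emph{synchronized} at $(x_0,t_0)$ if $\Gamma(x_0,t_0)=\pm1$. For distinct real $a_j$, the standard large-time asymptotics assigns to the $j$th soliton the sign of $g(a_j)\prod_{k\ne j}(a_j-a_k)$ as its charge. A synchronized collision is then an alternating array of kinks and antikinks, as in Ref.~\cite{SDK}. This interpretation is not needed in the proofs. We write $e_*(x)$ for the energy density at $t=0$ of the solution with $g=1$.

\section{Maximal energy concentration of multi-soliton solutions to the SGE}\label{Sec:III}

\subsection{Case of an arbitrary spectrum}

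We first show that for any real polynomials $g$ and $F$ in $\Lambda$, with $G_0=1+g^\top g$,
\begin{equation}\label{key}
\det(G_0+F^\top G_0F)\le\det G_0\;\det(1+F^\top F).
\end{equation}
This is a determinant relative of the theorem of Pt\'ak and Young \cite{PY}, by which a model matrix with rank-one defect maximizes the norm of a function of a contraction. We give a direct proof.

Let $\mathbf F=F\oplus F$ act on $\mathbb R^N\oplus\mathbb R^N$. The subspace $V=\{(v,gv)\}$ is invariant, and its orthogonal complement is $V^\perp=\{(-g^\top w,w)\}$. In orthonormal bases of $V$ and $V^\perp$,
\[
\mathbf F=\begin{pmatrix}F_1&F_{12}\\0&F_2\end{pmatrix}.
\]
Taking a Schur complement,
\begin{align*}
\det(1+F^\top F)^2&=\det(1+F_1^\top F_1)\,\det\!\big[1+F_2^\top F_2+F_{12}^\top(1+F_1F_1^\top)^{-1}F_{12}\big]\\
&\ge\det(1+F_1^\top F_1)\,\det(1+F_2^\top F_2).
\end{align*}
The last two determinants are equal. Indeed, by Eq.~(\ref{C}) the orthogonal map $\mathcal J(v_1,v_2)=(-Cv_2,Cv_1)$ sends $V$ onto $V^\perp$ and satisfies $\mathcal J\mathbf F=\mathbf F^\top\mathcal J$. So $F_1$ is orthogonally equivalent to the restriction of $\mathbf F^\top$ to $V^\perp$, which is $F_2^\top$. Hence $\det(1+F_1^\top F_1)\le\det(1+F^\top F)$. Finally, $|(v,gv)|^2=v^\top G_0v$, so
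\[
\det(1+F_1^\top F_1)=\det(G_0+F^\top G_0F)/\det G_0 .
\]
This proves Eq.~(\ref{key}).

We now turn to $\mathcal E_\ell$. A translation only changes $g$, so we may take $x_0=t_0=0$. Put $F=e^{-\ell M}$ and $f(x)=\ln\det(1+\Gamma^\top\Gamma)|_{t=0}$. Two integrations by parts in Eqs.~(\ref{window}) and (\ref{tau}) give
\[
\ell\,\mathcal E_\ell=4[f(\ell)+f(-\ell)-2f(0)].
\]
Since $\det F=e^{-\ell E/8}$, this can be written as
\begin{equation}\label{exact}
\ell\,\mathcal E_\ell=\ell E+4\ln\frac{\det X_+\det X_-}{(\det G_0)^2},\qquad
X_+=1+F^\top g^\top gF,\quad X_-=g^\top g+F^\top F .
\end{equation}
The matrices $X_\pm$ are positive definite, and $X_++X_-=G_0+F^\top G_0F$. The strict concavity of $\ln\det$, followed by Eq.~(\ref{key}), gives
\begin{equation}\label{chain}
\frac{\sqrt{\det X_+\det X_-}}{\det G_0}\le\frac{\det[(X_++X_-)/2]}{\det G_0}\le\det\frac{1+F^\top F}{2}.
\end{equation}
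For $g=\pm1$ both steps are equalities.

Conversely, equality in the first step requires $X_+=X_-$. This means $\Delta=F^\top\Delta F$ for $\Delta=1-g^\top g$. Iterating and using $F^k\to0$ gives $\Delta=0$. An orthogonal $g$ that commutes with $\Lambda$ also commutes with $\Lambda^\top$, and hence with $u^\top u$. Thus $ug=\pm u$. Since the rows $u\Lambda^k$ span the whole space, $g=\pm1$. We have proved the main result.

\begin{theorem}\label{T1}
For every $N$-soliton solution, every point $(x_0,t_0)$ and every $\ell>0$,
\begin{equation}\label{main}
\mathcal E_\ell\le E-\frac8\ell D(\ell),\qquad
D(\ell)=-\ln\det\frac{1+e^{-\ell M^\top}e^{-\ell M}}{2}.
\end{equation}
The right-hand side depends only on $\ell$ and the spectrum. If the collision is synchronized at $(x_0,t_0)$, equality holds for all $\ell$. Otherwise the inequality is strict for all $\ell$.
\end{theorem}

The theorem extends to other windows. Let $w$ be bounded, continuous and even, and let it be convex and nonincreasing on $[0,\infty)$. An example is $w=e^{-|x|/\ell}$. Such a $w$ is a constant plus a positive superposition of triangles, so
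\begin{equation}
\int w(x-x_0)\,e(x,t_0)\,dx\le\int w(x)\,e_*(x)\,dx .
\end{equation}

\subsection{Cases $\ell\to0$ and $\ell\to\infty$}

Divide Eq.~(\ref{main}) by $\ell$ and let $\ell\to0$. This gives $e(x_0,t_0)\le e_*(0)$. For $g=1$, at the origin, $G=2$ and both rows of $U$ equal $u$. Hence $H_{12}=A$, $\tilde H_{12}=\tilde A$ and
\[
Z=1-\frac{1-(-1)^N}{2}\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
It follows that $\phi_\xi=2A$, $\phi_\eta=2(-1)^{N+1}\tilde A$ and $\cos\phi=(-1)^N$. Therefore
\begin{equation}\label{peak}
e_{\max}=A^2+\tilde A^2+1-(-1)^N .
\end{equation}
For $A=\tilde A=N$ this is Eq.~(\ref{law}). In that case the peak energy is purely kinetic for even $N$ and purely potential for odd $N$, as observed in Ref.~\cite{SDK}.

For the opposite limit, rewrite Eq.~(\ref{main}) as
\begin{equation}\label{min}
\int\min(|x-x_0|,\ell)\,e(x,t_0)\,dx\ge8D(\ell).
\end{equation}
Since $D(\infty)=N\ln2$, we obtain a sharp lower bound on the spread of the energy that does not involve the velocities:
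\begin{equation}\label{moment}
\int|x-x_0|\,e(x,t_0)\,dx\ge8N\ln2 .
\end{equation}

\subsection{Case of slow kinks}

The bound (\ref{main}) is attained for each spectrum and is continuous in the spectrum. The slow limit is therefore obtained by setting all $a_j=1$. Let $S$ be the $n\times n$ matrix with ones on the first superdiagonal and zeros elsewhere, and put
\[
\Lambda_n=(1+S)(1-S)^{-1},\qquad u=\sqrt2\,(1,\dots,1).
\]
This pair obeys Eq.~(\ref{norm}). For $\Lambda=\Lambda_N$ we find $M=(1+S^2)(1-S^2)^{-1}$. The matrix $S^2$ does not mix even and odd coordinates. After sorting the coordinates by parity,
\begin{equation}
M=\Lambda_{n_+}\oplus\Lambda_{n_-},\qquad n_+=\lceil N/2\rceil,\quad n_-=\lfloor N/2\rfloor .
\end{equation}

The generating function of the Laguerre polynomials $L_k$ shows that the components of $ue^{-y\Lambda_n}$ are $\sqrt2\,e^{-y}L_k(2y)$, $0\le k<n$. By Eq.~(\ref{norm}),
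\[
1-e^{-\ell\Lambda_n^\top}e^{-\ell\Lambda_n}=\int_0^\ell e^{-y\Lambda_n^\top}u^\top ue^{-y\Lambda_n}\,dy=:P_n(\ell).
\]
The entries of this matrix are
\begin{equation}
[P_n(\ell)]_{jk}=\int_0^{2\ell}e^{-s}L_j(s)L_k(s)\,ds,\qquad 0\le j,k<n .
\end{equation}
Inserting this in Eqs.~(\ref{tau}) and (\ref{main}) gives the following.

\begin{theorem}\label{T2}
Let $\tau_n(\ell)=e^{n\ell}\det[1-P_n(\ell)/2]$ and $\tau_0=1$. For $N$ slow kinks and every $\ell>0$,
\begin{equation}\label{slow}
\max\mathcal E_\ell=\frac8\ell\ln[\tau_{n_+}(\ell)\,\tau_{n_-}(\ell)],\qquad
e_*(x)=4\partial_x^2\ln[\tau_{n_+}(x)\,\tau_{n_-}(x)].
\end{equation}
\end{theorem}

The first three functions are
\[
\tau_1=\cosh x,\qquad \tau_2=\cosh^2x+x^2,\qquad \tau_3=\cosh^3x+(3x^2+x^4)\cosh x-2x^3\sinh x .
\]
For $N=2$ we recover the profile $8/\cosh^2x$ of Ref.~\cite{SDK}. The two branches of Eq.~(\ref{law}) merge into the single formula $e_{\max}=4(n_+^2+n_-^2)$.

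\subsection{Case $N\to\infty$}

Let $\mathcal K_r$ be the operator on $L^2(0,r)$ with the Bessel kernel $\frac14\int_0^1J_0(\sqrt{ts})J_0(\sqrt{ts'})\,dt$ \cite{TW}. It satisfies $0\le\mathcal K_r\le1$. Put
\[
\mathcal B(r)=-\ln\det(1-\mathcal K_r/2).
\]
We use two published results. The first is due to Bothner, Its and Prokhorov (Eq.~(1.35) of Ref.~\cite{BIP}; see also Ref.~\cite{Charlier}). It implies
\begin{equation}\label{BIP}
\mathcal B(r)=\frac{\ln2}{\pi}\sqrt r+O(\ln r),\qquad r\to\infty .
\end{equation}
The second is the Hilb-type formula (Theorem 8.22.4 of Ref.~\cite{Szego}). Uniformly for $0<s\le2$,
\begin{equation}\label{Hilb}
e^{-s/2}L_k(s)=J_0\big(2\sqrt{(k+1/2)s}\big)+O\big((k+1)^{-3/4}\big).
\end{equation}

Let $\ell\le1$ and $n=n_\pm$. Consider the operators from $L^2(0,2\ell)$ to $L^2(0,\infty)$ with kernels
\[
\mathcal X(\nu,s)=\mathbf 1_{\nu<n}\,e^{-s/2}L_{\lfloor\nu\rfloor}(s),\qquad
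\mathcal Y(\nu,s)=\mathbf 1_{\nu<N/2}\,J_0(2\sqrt{\nu s}).
\]
Then $\mathcal X^*\mathcal X$ has the same nonzero eigenvalues as $P_n(\ell)$, which lie in $[0,1]$. The rescaling $s\mapsto2Ns$ turns $\mathcal Y^*\mathcal Y$ into $\mathcal K_{4N\ell}$.

For $s\le2$ and $\nu\ge1$, the bound $J_1(z)=O(z^{-1/2})$ gives $\partial_\nu J_0(2\sqrt{\nu s})=O(\nu^{-3/4})$. Together with Eq.~(\ref{Hilb}), this shows that the two kernels differ by $O((1+\nu)^{-3/4})$. The exception is a strip of width at most $1/2$ between $\nu=n$ and $\nu=N/2$, where the difference is bounded. Using also $J_0(z)=O(z^{-1/2})$, we obtain for the Hilbert--Schmidt norms
\[
\|\mathcal X-\mathcal Y\|_2^2=O(\ell),\qquad \|\mathcal Y\|_2^2=O(\sqrt{N\ell}).
\]
On operators $0\le P\le1$, the function $\ln\det(1-P/2)$ is Lipschitz in the trace norm with constant $1$. Moreover,
\[
\|\mathcal X^*\mathcal X-\mathcal Y^*\mathcal Y\|_1\le\|\mathcal X-\mathcal Y\|_2\big(\|\mathcal X\|_2+\|\mathcal Y\|_2\big)=O(N^{1/4}\ell^{3/4}).
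\]
Adding the contributions of $n_+$ and $n_-$ gives
\begin{equation}\label{D}
D(\ell)=2\mathcal B(4N\ell)+O(N^{1/4}\ell^{3/4}).
\end{equation}
With Eqs.~(\ref{main}) and (\ref{BIP}), this proves the next result.

\begin{theorem}\label{T3}
For $N$ slow kinks, uniformly in $N\ge1$ and $0<\ell\le1$,
\begin{equation}
\max\mathcal E_\ell=8N-\frac{16}{\ell}\mathcal B(4N\ell)+O\big((N/\ell)^{1/4}\big).
\end{equation}
In particular, as $N\ell\to\infty$,
\begin{equation}\label{sqrt}
8N-\max\mathcal E_\ell=\Big(\frac{32\ln2}{\pi}+o(1)\Big)\sqrt{\frac N\ell}.
\end{equation}
\end{theorem}

For $\ell=y/N$ with $y$ fixed, the largest possible fraction $\mathcal E_\ell/E$ tends to $1-2\mathcal B(4y)/y$. This tends to $1$ as $y\to\infty$. The spot of height $2N^2$ therefore holds almost all the energy of the system on the scale $1/N$.

\subsection{Case of a window with sharp edges}

Let
\[
m(\ell)=\int_{|x-x_0|>\ell}e(x,t_0)\,dx
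\]
be the energy outside an interval. For the synchronized collision, Eq.~(\ref{min}) is an equality for all $\ell$, so $m=8D'$. Since $m$ is nonincreasing,
\[
m(\ell)\le\frac{8[D(\ell)-D(\ell-\delta\ell)]}{\delta\ell},\qquad 0<\delta<1 .
\]
For slow kinks we insert Eqs.~(\ref{D}) and (\ref{BIP}), let $N\ell\to\infty$ and then let $\delta\to0$. This gives
\begin{equation}\label{upper}
m(\ell)\le\Big(\frac{16\ln2}{\pi}+o(1)\Big)\sqrt{\frac N\ell}.
\end{equation}

A lower bound valid for all collisions needs a separate argument, because a rectangle is not a positive superposition of triangles. Assume that $c_0^{-1}\le|a_j|\le c_0$ for a fixed $c_0$, that $\ell\le1$, and that $E\ell\to\infty$. Then $A$ and $\tilde A$ are comparable, so $A\ell$ and $\tilde A\ell$ both tend to infinity. Take $x_0=t_0=0$, and let a superscript $\pm$ denote the value at $x=\pm\ell$. Define
\[
h(\lambda)=W^-_{11}(\lambda)W^+_{22}(\lambda)=1-c/\lambda+O(\lambda^{-2}),\qquad c=H^-_{11}+H^+_{22}.
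\]
By Eq.~(\ref{sides}), $m=2(c+\tilde c)$, where $\tilde c$ is the same quantity for the dual solution. We bound $c$ in three steps.

\emph{Step 1: a trace inequality.} Write the rational function $h$ as $\prod_i(\lambda-z_i)/(\lambda+p_i)$ with $\re p_i>0$. Then $c=\sum_i(z_i+p_i)$. For any $\rho>0$, integration factor by factor in the principal-value sense gives
\begin{equation}\label{trace}
-\frac1\pi\int_{-\infty}^\infty\ln|h(\rho+ik)|\,dk=\sum_i\big(\rho+\re p_i-|\rho-\re z_i|\big)\le c .
\end{equation}
By Eq.~(\ref{inner}), $|h|\le1$ on this line.

\emph{Step 2: a bound on $h$.} By Eq.~(\ref{Lax}), the matrix $\Psi=e^{(\lambda\xi+\eta/\lambda)\sigma/2}W$ satisfies
\[
4\Psi_x=\Psi\big(\lambda\sigma+[H,\sigma]+\lambda^{-1}Z^\top\sigma Z\big).
\]
Here $[H,\sigma]$ is real antisymmetric, while $\sigma$ and $Z^\top\sigma Z$ are real symmetric with norm $1$. Put $\omega=\ell(\lambda+\lambda^{-1})/2$. The transfer matrix of this equation across the interval is
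\[
\mathcal T=(W^-)^{-1}e^{\omega\sigma}W^+ .
\]
It is analytic for $\lambda\ne0$, and Gr\"onwall's inequality gives $\|\mathcal T\|\le e^{|\re\omega|}$.

On the imaginary axis $W^\pm$ are unitary with determinant $b$, so $W^+_{11}=b\,\overline{W^+_{22}}$. Hence
\begin{equation}\label{Q}
Q:=\frac{e^{-\omega}\,\mathcal T_{11}}{b}=\bar h+\frac{e^{-2\omega}}{b}\,\overline{W^-_{21}}\,W^+_{21}\qquad(\re\lambda=0).
\end{equation}
On the same axis, $|W^-_{21}|^2=1-|W^-_{11}|^2$ and $|W^+_{21}|^2=1-|W^+_{22}|^2$.

Let $\langle\cdot\rangle$ denote the average over $\lambda=ik$ with the Poisson weight $\rho/\{\pi[\rho^2+(k-k_0)^2]\}$. It reproduces the value of a bounded analytic function at $\lambda_0=\rho+ik_0$. Put $\alpha=|W^-_{11}(\lambda_0)|$ and $\beta=|W^+_{22}(\lambda_0)|$. Then $\langle|W^-_{11}|^2\rangle\ge\alpha^2$ and $\langle|W^+_{22}|^2\rangle\ge\beta^2$. Averaging Eq.~(\ref{Q}) and applying the Cauchy--Schwarz inequality gives
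\[
\alpha\beta\le|\langle Q\rangle|+\sqrt{(1-\alpha^2)(1-\beta^2)}\le|\langle Q\rangle|+1-\alpha\beta .
\]
That is,
\begin{equation}\label{half}
|h(\rho+ik_0)|\le\tfrac12\big(1+|\langle Q\rangle|\big).
\end{equation}

\emph{Step 3: the average of $Q$ is small.} Put $\kappa=\sqrt{2A/\ell}$ and $\rho=\sqrt{\kappa/\ell}$. Then $\kappa\to\infty$, $\rho/\kappa\to0$ and $\rho\ell\to\infty$. Fix $0<\delta<1/2$ and let $\delta\kappa\le|k_0|\le(1-\delta)\kappa$. For $\lambda=-d+ik$ with $d\ge0$,
\[
|b|^{-2}=\prod_j\Big(1-\frac{4d\,\re a_j}{|\lambda-\bar a_j|^2}\Big)\le\exp\Big(-\frac{4dA}{(|\lambda|+c_0)^2}\Big).
\]
Combining this with the bound on $\mathcal T$,
\[
\ln|Q|\le\ell d\Big[1+\frac1{|\lambda|^2}-\frac{\kappa^2}{(|\lambda|+c_0)^2}\Big].
\]
In the rectangle $0\le d\le\rho/2$, $|k-k_0|\le\delta\kappa/2$, the bracket is at most $-\delta/2$ once $A\ell$ is large.

The Poisson weight extends analytically to this rectangle as $\rho/\{\pi[\rho^2-(\lambda-ik_0)^2]\}$. We may therefore replace the side $d=0$ by the other three sides. The far side contributes $O(e^{-\delta\rho\ell/4})$ to $\langle Q\rangle$. The two short sides and the rest of the imaginary axis, where $|Q|\le1$, contribute $O(\rho/(\delta\kappa))$. Thus $\langle Q\rangle\to0$, uniformly in $k_0$ and $g$.

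Equations (\ref{trace}) and (\ref{half}) now give
\[
c\ge\frac{2(1-2\delta)\kappa}{\pi}\big(\ln2-o(1)\big).
\]
The same bound holds for $\tilde c$, with $\tilde A$ in place of $A$. Since $\delta$ is arbitrary, we obtain the last result.

\begin{theorem}\label{T4}
Fix $c_0\ge1$. As $E\ell\to\infty$ with $\ell\le1$, uniformly over all multi-soliton solutions with $c_0^{-1}\le|a_j|\le c_0$ and over all $(x_0,t_0)$,
\begin{equation}
m(\ell)\ge\Big(\frac{4\sqrt2\,\ln2}{\pi}-o(1)\Big)\frac{\sqrt A+\sqrt{\tilde A}}{\sqrt\ell}.
\end{equation}
For $N$ slow kinks, together with Eq.~(\ref{upper}), this gives
\begin{equation}\label{two}
\frac{8\sqrt2\,\ln2}{\pi}-o(1)\le\frac{\inf m(\ell)}{\sqrt{N/\ell}}\le\frac{16\ln2}{\pi}+o(1).
\end{equation}
\end{theorem}

\section{Conclusions \& Future Challenges}\label{Sec:IV}

We have found the largest energy that a given set of sine-Gordon solitons can deliver to a triangular window of any size. The synchronized collision is optimal on all length scales at once, for every $N$ and every spectrum. The peak law of Ref.~\cite{SDK} is the zero-width limit of this statement. Table~\ref{Tab} lists the results for slow kinks.

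\begin{table}[ht]
\caption{Optimal concentration of the energy $8N$ of $N$ slow kinks. The fourth to sixth rows give leading-order behavior.}\label{Tab}
\begin{tabular}{|l|l|l|}
\hline
Quantity & Range & Value\\ \hline
largest $e$ & all $N$ & $4(n_+^2+n_-^2)$\\
largest $\mathcal E_\ell$ & all $N$ and $\ell$ & $(8/\ell)\ln[\tau_{n_+}(\ell)\tau_{n_-}(\ell)]$\\
least $\int|x-x_0|\,e\,dx$ & all $N$ & $8N\ln2$\\
largest $\mathcal E_\ell/E$ & $\ell=y/N$, $N\to\infty$ & $1-2\mathcal B(4y)/y$\\
least $E-\mathcal E_\ell$ & $1/N\ll\ell\le1$ & $(32\ln2/\pi)\sqrt{N/\ell}$\\
least $m(\ell)$ & $1/N\ll\ell\le1$ & between $(8\sqrt2\ln2/\pi)\sqrt{N/\ell}$ and $(16\ln2/\pi)\sqrt{N/\ell}$\\ \hline
\end{tabular}
\end{table}

Two scaling laws accompany the growth of the peak as $N^2$. First, almost all the energy can be gathered on the scale $1/N$. Second, a region the size of one kink core can receive all the energy except a remainder of order $\sqrt N$. No choice of positions or charges reduces the order of this remainder.

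Several questions remain open. We have not closed the factor $\sqrt2$ in Eq.~(\ref{two}), and we do not claim that the synchronized collision is optimal for a window with sharp edges. Our results concern pure multi-solitons, and an extension of Theorem~\ref{T1} to solutions with radiation would be of interest. Finally, the proofs rely on integrability. It remains to be seen whether the $\sqrt{N/\ell}$ law persists in the $\phi^4$, $\phi^6$ and double sine-Gordon models.

\end{document}
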